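# Gaussian Processes with Errors in Variables: Nearly Parametric Rates at a Fixed Noise Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normal measurement error of fixed variance is known to make nonparametric regression extremely hard in the minimax sense. Bayesian fits nevertheless perform well in experiments, often far better than deconvolution estimators. We prove an asymptotic separation between the two approaches. For almost every sample path of a squared exponential Gaussian process, every covariate distribution on an interval that is bounded below, and every fixed noise level, the posterior contracts in supremum norm at the rate $n^{-1/2+o(1)}$. This is the same exponent as without measurement error. Both error variances may be unknown, and they are recovered at the same rate without replicates. On the same sample paths, no estimator linear in the responses has an exponent larger than $1/4$. For the rational quadratic kernel, the posterior rate is $n^{-1/4+o(1)}$, this exponent is optimal, and linear estimators attain no polynomial rate. The proof shows that the graph of a random analytic function satisfies nondegenerate approximate algebraic equations of low degree.

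**Keywords:** algebraic approximation, deconvolution, Gaussian process prior, measurement error, posterior contraction

## 1. Introduction

In regression with errors in variables, one observes independent pairs $(W_i,Y_i)$, $i=1,\dots,n$, with

$$
\begin{aligned}
Y_i&=f_0(X_i)+\epsilon_i, & \epsilon_i&\sim \mathrm N(0,\sigma_0^2),\\
W_i&=X_i+U_i, & U_i&\sim \mathrm N(0,\delta_0^2),\qquad X_i\sim P_0 .
\end{aligned}\tag{1}
$$

The variables $X_i,U_i,\epsilon_i$ are independent and unobserved. The covariate distribution $P_0$ is unknown and is supported on a compact interval, taken to be $I=[-1,1]$. The target is $f_0$.

The frequentist theory is built on deconvolution. Fan and Truong (1993) showed that the minimax rate over Hölder classes is logarithmic. Comte and Taupin (2007) obtained faster rates when the covariate density $p_0$ and the product $f_0p_0$ both have exponentially decaying Fourier transforms. This excludes compactly supported designs that are bounded below, however smooth $f_0$ may be. Jiang et al. (2018) proposed compact support of the covariate as a source of faster convergence. These works take the measurement error distribution as known. Without that knowledge, nonlinear models can still be identified (Schennach and Hu, 2013; Gassiat et al., 2022).

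Bayesian methods have done well empirically since the work of Berry et al. (2002). In the related model with location errors, Cervone and Pillai (2015) pointed out that the posterior mean is nonlinear and dominates kriging. The closest work to ours is Zhou et al. (2023), who gave the first contraction theorem for (1), using a squared exponential Gaussian process prior. For a $\beta$-Hölder function and known variances, their radius is of order $\max\{n^{-\beta/(2\beta+1)},\delta_0^\beta\}$ up to logarithms. It tends to zero only if the measurement error vanishes, and in that regime deconvolution attains the same rate. Their simulations, however, show the largest advantage for the posterior when the measurement error is large. This leaves two questions. How fast does a Gaussian process posterior converge at a fixed noise level? Is it faster than deconvolution?

We answer both questions for almost every function generated by the Gaussian process. Up to factors $n^{o(1)}$, the rates are as follows.

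| Kernel | Posterior rate, which is optimal | Lower bound for linear estimators |
|---|---|---|
| Squared exponential | $n^{-1/2}$ | $n^{-1/4}$ |
| Spectral density $\exp(-c\lvert s\rvert^\alpha)$, $\alpha>1$ | $n^{-1/2}$ | $n^{-(\alpha-1)/(3\alpha-2)}$ |
| Rational quadratic | $n^{-1/4}$ | no polynomial rate |

No smoothness of $P_0$ is required. In the first two rows the posterior is not told $\delta_0$ or $\sigma_0$, whereas the lower bounds hold even when $P_0$, $\delta_0$ and $\sigma_0$ are known. To our knowledge, this is the first proof that the posterior in (1) has a better exponent than every deconvolution estimator.

The mechanism is the following. A mixed moment of degree $k$ of $(X,f_0(X))$ can be estimated with error $e^{O(k\log k)}n^{-1/2}$, so degrees $k=o(\log n/\log\log n)$ cost only a factor $n^{o(1)}$. A polynomial in $x$ of such a degree approximates $f_0$ too poorly. A polynomial $F(x,y)$, however, has about $k^2/2$ coefficients, and the curve $F=0$ can follow the graph of $f_0$ much more closely.

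This dimension count is familiar from Hermite–Padé approximation and from Bombieri and Pila (1989). Marx et al. (2021) use nearly vanishing polynomials to recover graphs from moments. The count alone is not enough here, because $F$ detects a displacement of the graph only if $\partial F/\partial y$ is not also tiny there. Our main technical step controls this derivative almost surely, in loose analogy with metric Diophantine approximation (Bernik et al., 2001). It rests on an exact formula for the leading coefficient of a random determinant. Anti-concentration of determinants has been used for random Padé approximants by Dostoglou and Valettas (2024).

### 1.1 Review of Deconvolution Estimators

We call an estimator *linear* if

$$
\widehat f(x)=\ell_0(x)+\sum_{i=1}^n \ell_i(x)Y_i, \tag{2}
$$

where the weights $\ell_i\in L^2(P_0)$ may depend in any way on $W_1,\dots,W_n$ and on independent randomization. For given tuning parameters, this class contains the deconvolution kernel estimator (Fan and Truong, 1993) and its local polynomial versions (Delaigle et al., 2009). It also contains SIMEX applied to a linear smoother with polynomial extrapolation (Carroll et al., 1999), and kriging adjusted for covariate error (Cressie and Kornak, 2003).

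### 1.2 The Bayesian Model and Prior Specifications

For $\theta=(f,P,\delta,\sigma)$, one observation has density

$$
g_\theta(w,y)=\int \phi_\delta(w-x)\,\phi_\sigma\{y-f(x)\}\,dP(x),
$$

where $\phi_s$ is the $\mathrm N(0,s^2)$ density. The prior $\Pi$ does not depend on $n$ and has three independent components.

* The regression function is $f(x)=Z(Ax)$. Here $Z$ is a centered stationary Gaussian process, and $A$ is an independent bounded positive random variable. After rescaling $Z$, we may assume $A\le1$.
* The covariate distribution is $P=\lambda\,\mathrm{Unif}(I)+(1-\lambda)Q$, with $\lambda\in(0,1)$ fixed. Here $Q$ is a Dirichlet process on $I$ whose base measure has a density bounded away from zero.
* The pair $(\delta,\sigma)$ either has a density bounded away from zero on a compact square $S\subset(0,\infty)^2$ that supports it, or is fixed at its true value.

We write $\Pi_n(\cdot\mid D_n)$ for the posterior given the data $D_n$.

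## 2. Posterior Contraction Properties

### 2.1 Notation and Preliminaries

The norms $\|\cdot\|_\infty$ and $\|\cdot\|_2$ are taken on $I$, and $\|\cdot\|_{P_0}$ is the norm of $L^2(P_0)$. The Hellinger distance is $H(g,g')=\{\int(\sqrt g-\sqrt{g'})^2\}^{1/2}$. The loss is

$$
d(\theta,\theta_0)=\|f-f_0\|_\infty+|\delta-\delta_0|+|\sigma-\sigma_0| .
$$

Positive constants $c,C$ may change from line to line. They may depend on the prior and on those parameters that are held fixed.

### 2.2 Assumptions

**Assumption 1.** The covariance function of $Z$ is $t\mapsto\int e^{ist}\varsigma(s)\,ds$, and one of the following holds.

* *Case $\alpha>1$.* For positive constants $c_j$, we have $c_1e^{-c_2|s|^\alpha}\le\varsigma(s)\le c_3e^{-c_4|s|^\alpha}$.
* *Case $\alpha=1$.* The density $\varsigma$ is bounded away from zero on compact sets, and $|s|^{-1}\log\varsigma(s)\to-2a$ as $|s|\to\infty$, for some $a>0$.

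The squared exponential kernel has $\alpha=2$. The rational quadratic kernels $(1+t^2/l^2)^{-k}$, $k>0$, have $\alpha=1$. Both cases are preserved under a change of length scale.

**Assumption 2.** As measures, $P_0\ge\lambda\,\mathrm{Unif}(I)$. Also $(\delta_0,\sigma_0)\in S$. If $\alpha=1$, the prior fixes $(\delta,\sigma)$ at $(\delta_0,\sigma_0)$.

The distribution $P_0$ is otherwise arbitrary and may have atoms.

### 2.3 Main Theorem on Posterior Contraction

Put $\rho=1/2$ if $\alpha>1$, and $\rho=1/4$ if $\alpha=1$.

**Theorem 1.** *Under Assumption 1 there is a set $\mathcal F$ of functions, of prior probability one and depending only on the prior of $f$, with the following property. For every $f_0\in\mathcal F$, every $(P_0,\delta_0,\sigma_0)$ satisfying Assumption 2, and every $\varepsilon>0$,*

$$
\Pi_n\{\theta:\ d(\theta,\theta_0)>n^{-\rho+\varepsilon}\mid D_n\}\to0\quad\text{in probability under }\theta_0. \tag{3}
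$$

In particular, the pointwise posterior median of $f$ converges uniformly at this rate. The proof is in Appendix B. As in Gao and van der Vaart (2016) and Donnet et al. (2018), we first obtain contraction for the observed density and then apply an inversion inequality. The new ingredient is that inequality, Proposition 7.

If the whole parameter is drawn from the prior, the particular choices in Section 1.2 do not matter. The following corollary allows, for instance, a gamma prior on $A$ and inverse gamma priors on the variances.

**Corollary.** *Let $f=Z(A\,\cdot)$, where $Z$ satisfies Assumption 1 and $A$ is independent of $Z$ with any law on $(0,\infty)$. Give $(P,\delta,\sigma)$ any prior under which, almost surely, $\delta,\sigma>0$ and $P$ is a law on $I$ dominating a positive multiple of $\mathrm{Unif}(I)$. If $\alpha=1$, let $(\delta,\sigma)$ be fixed. When $\theta_0$ is drawn from this prior, the posterior probability in (3) tends to zero in probability.*

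## 3. Comparison with Deconvolution and Optimality

In this section $A=1$, and $P_0,\delta_0,\sigma_0$ satisfy Assumption 2 and are known to the statistician. The function $f_0$ is a draw of $Z$, and $\Pr$ denotes the joint law of $f_0$ and the data. The loss is $\|\cdot\|_{P_0}$, which is at most the supremum norm. Let $\mathbb H$ be the reproducing kernel Hilbert space of $Z$, and put

$$
\rho_{\rm lin}=\frac{\alpha-1}{3\alpha-2}.
$$

**Theorem 2.** *Let Assumption 1 hold and let $\varepsilon>0$.*

*(a) Uniformly over linear estimators,*
$$\Pr(\|\widehat f-f_0\|_{P_0}\le n^{-\rho_{\rm lin}-\varepsilon})\le n^{-\varepsilon+o(1)}.$$

*(b) The normal law of $\epsilon$ can be replaced by a conditional law given $X$ under which $\Pr(\|\widehat f-f_0\|_{P_0}\le n^{-\rho_{\rm lin}-\varepsilon})\to0$ for every estimator. This law depends on $n$, $f_0$ and an auxiliary random variable. It has mean zero and normal tails, and its total variation distance from $\mathrm N(0,\sigma_0^2)$ tends to zero in probability, uniformly in $X$.*

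*(c) If $\alpha=2$, then in model (1) every estimator satisfies*
$$\sup_{\|f\|_{\mathbb H}\le1}\Pr{}_f(\|\widehat f-f\|_{P_0}>n^{-1/4-\varepsilon})\ge 1/2-o(1).$$

By a union bound, part (a) also covers an oracle choice among $n^{o(1)}$ bandwidths. Part (b) covers nonlinear procedures whose guarantees use only that the regression errors are centered with light tails. Thus the advantage of the posterior comes from its use of the error distribution. Part (c) explains why minimax theory does not see this advantage: the rate in Theorem 1 cannot hold uniformly over the unit ball of $\mathbb H$.

**Theorem 3.** *Under Assumption 1, for every estimator and every $\varepsilon>0$,*
$$\Pr(\|\widehat f-f_0\|_{P_0}\le n^{-\rho-\varepsilon})\to0.$$

Both exponents in Theorem 1 are therefore optimal. Theorems 2 and 3 are proved in Appendices C and D.

## 4. Discussion

For a typical squared exponential sample path, normal measurement error of any fixed and unknown variance leaves the exponent of the convergence rate unchanged. A linear estimator needs at least $n^{2-o(1)}$ observations to match what the posterior achieves with $n$.

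The result has limits. It concerns analytic sample paths, and so does not contradict the logarithmic lower bounds for Hölder classes. The remainder in the exponent decays slowly: for $\alpha>1$, our proof gives $O\{(\log\log n)^{-1/4}\}$. The theorem therefore does not quantify the advantage at moderate sample sizes. By Theorem 2(b), the advantage also depends on correct specification of the regression errors. Multivariate covariates, and unknown variances when $\alpha=1$, remain open.

## Appendix A. Technical Results

### A.1 Notation and Background

All polynomials are real. For a polynomial $F$ in one or two variables, $[F]$ is the sum of the absolute values of its coefficients, so that $[FG]\le[F][G]$. Subscripts $x,y$ denote partial derivatives, and $\mathrm{Leb}$ is Lebesgue measure. We put $\gamma=1-1/\alpha$.

Let $q$ be a univariate polynomial of degree at most $m$, where $m\ge1$, and let $0<s\le1$. We use the classical coefficient, Nikolskii, Markov and Remez inequalities (Borwein and Erdélyi, 1995):

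$$
\|q\|_\infty\le[q]\le C^m\|q\|_\infty,\qquad \|q\|_\infty\le(m+1)\|q\|_2,\qquad\|q'\|_\infty\le m^2\|q\|_\infty, \tag{4}
$$

$$
\mathrm{Leb}\{x\in I:|q(x)|<(s/8)^m\|q\|_\infty\}\le s, \tag{5}
$$

$$
\mathrm{Leb}\{x\in I:|q(x)|\ge e^{-Cm\sqrt s}\|q\|_\infty\}\ge s. \tag{6}
$$

For a monic polynomial $\pi$ of degree $k\ge1$, Cartan's lemma (Levin, 1996) gives

$$
\mathrm{Leb}\{\xi\in\mathbb R:|\pi(\xi)|\le s^k\}\le4es. \tag{7}
$$

For a compactly supported signed measure $\mu$, orthogonality of the Hermite polynomials gives

$$
\int\frac{(\phi_\delta*\mu)^2}{\phi_\delta}=\sum_{k\ge0}\frac{(\int x^k\,d\mu)^2}{\delta^{2k}k!}. \tag{8}
$$

The product version of (8) holds in the plane.

A real continuous $h\in L^2(\mathbb R)$ belongs to $\mathbb H$ when $\|h\|_{\mathbb H}^2=(2\pi)^{-2}\int|\widehat h|^2/\varsigma$ is finite. If $\|h\|_{\mathbb H}\le1$, then on a suitable probability space

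$$
Z=Z^\circ+\xi h,\qquad \xi\sim\mathrm N(0,1)\text{ independent of }Z^\circ. \tag{9}
$$

### A.2 Auxiliary Results

The following lemmas are proved in Appendix E. Throughout, $\theta$ ranges over parameters with $P\ge\lambda\,\mathrm{Unif}(I)$ and $(\delta,\sigma)\in S$, with $(\delta,\sigma)=(\delta_0,\sigma_0)$ when $\alpha=1$. We abbreviate $H=H(g_\theta,g_{\theta_0})$.

**Lemma 1.** *There is a norm $\|\cdot\|_*$, dominating a multiple of the $C^1(I)$ norm, such that $\Pi(\|f\|_*>M)\le Ce^{-cM^2}$ and the following hold.*

*(a) For $m\ge1$, the uniform distance on $I$ from $f$ to the polynomials of degree at most $m$ is at most $Ce^{-cm}\|f\|_*$. If $\alpha>1$, it is at most $(Cm^{-\gamma})^m\|f\|_*$.*

*(b) If $\alpha>1$, then $\sup_{|z|\le K^\gamma}|f(z)|\le e^{CK}\|f\|_*$ for $K\ge1$. If $\alpha=1$, then $Z$ is almost surely analytic on $|\mathrm{Im}\,z|<a$.*

**Lemma 2.** *(a) Let $w_m(x)=\{\sin(xm^{-\gamma})/(xm^{-\gamma})\}^{m+1}$. If $\deg q\le m$, then $\|qw_m\|_{\mathbb H}\le C^mm^{\gamma m}[q]$.*

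*(b) Let $\alpha=1$ and $a'>a$. Put $\zeta(x)=\tanh\{\pi x/(4a')\}$ and $v_k(x)=\zeta(x)^k\,\mathrm{sech}\{\pi x/(4a')\}$. Then $\|\sum_{k\ge0}c_kv_k\|_{\mathbb H}^2\le C\sum_kc_k^2$, with $C$ depending on $a'$.*

For a polynomial $G(x,y)$, write $\mu_\theta(G)=\int G\{x,f(x)\}\,dP(x)$, and let $\mu_0=\mu_{\theta_0}$. Put

$$
\mathcal L=\Delta_1\partial_x^2+\Delta_2\partial_y^2,\qquad \Delta_1=\frac{\delta_0^2-\delta^2}2,\quad \Delta_2=\frac{\sigma_0^2-\sigma^2}2,\quad\Delta=(\Delta_1^2+\Delta_2^2)^{1/2}.
$$

**Lemma 3.** *Suppose that $\deg G\le k$ and $\|f\|_\infty,\|f_0\|_\infty\le M$, where $k,M\ge1$. Then*
$$
|\mu_\theta(G)-\mu_0(e^{\mathcal L}G)|\le(CMk)^{2k}[G]\,H,\qquad [e^{\mathcal L}G-G-\mathcal LG]\le(Ck)^k[G]\,\Delta^2 .
$$

**Lemma 4.** *For prior-almost every $f_0$, and all $(P_0,\delta_0,\sigma_0)$ satisfying Assumption 2,*
$$\Pi_n\{H\le n^{-1/2}(\log n)^5,\ \|f\|_*\le(\log n)^2\mid D_n\}\to1\quad\text{in probability.}$$

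**Lemma 5.** *Let $\|f_0\|_*<\infty$. For large $n$, the conditions $H\le n^{-1/4}$ and $\|f\|_*\le(\log n)^2$ imply $d(\theta,\theta_0)\le(\log n)^{-1/5}$.*

The next lemma is the key result.

**Lemma 6 (approximate algebraic equations).** *Prior-almost every $f_0$ has the following property.*

*(a) Let $\alpha>1$. For each $C_2>0$ there is a sequence $\eta_L\to0$ such that the following holds for all large integers $L$. For every polynomial $q$ with $[q]=1$ and $\deg q\le C_2L/\log L$, there are polynomials $B(x)$ and $F(x,y)$ of degree at most $\eta_LL/\log L$, with $[B]=1$ and $[F]\le e^{\eta_LL}$, such that*
$$
|F|+|F_x+f_0'F_y|+|F_y-Bq|\le e^{-L}\quad\text{at all points }(x,f_0(x)),\ x\in I. \tag{10}
$$

*(b) Let $\alpha=1$. For each $\eta\in(0,1)$ and all large integers $L$, there is a polynomial $F$ of degree $O(\sqrt L)$ with $[F]\le e^{\eta L}$. It satisfies $|F\{x,f_0(x)\}|\le e^{-L}$ on $I$, and $|F_y\{x,f_0(x)\}|\ge e^{-\eta L}$ outside a subset of $I$ of measure at most $\eta$.*

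## Appendix B. Proof of Theorem 1

Let $\mathcal F$ be the set of functions $f_0$ that satisfy the conclusions of Lemmas 4 and 6, have $\|f_0\|_*<\infty$, and are not affine. This set has prior probability one.

**Proposition 7 (inversion inequality).** *Fix $\theta_0$ as in Theorem 1, and fix $C_1,\varepsilon>0$. If $d=d(\theta,\theta_0)$ is positive and sufficiently small, and $\|f\|_*\le d^{-C_1}$, then $H\ge d^{1/(2\rho)+\varepsilon}$.*

*Proof.* Put $h=f-f_0$ and $L=\lceil3\log(1/d)\rceil$, so that $e^{-L}\le d^3$. All limits are as $d\to0$, uniformly in $\theta$.

*Case $\alpha>1$.* Write $\widetilde O(b)$ for a quantity bounded in absolute value by $d^{-o(1)}b$. Call a polynomial $G$ admissible if $\deg G=o(L/\log L)$ and $[G]\le e^{o(L)}$. Sums, products and derivatives of admissible polynomials are admissible, and admissible polynomials are $\widetilde O(1)$ on fixed bounded sets. Since $\Delta\le Cd$, Lemma 3 gives, for admissible $G$,

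$$
\mu_\theta(G)-\mu_0(G)-\mu_0(\mathcal LG)=\widetilde O(H+d^2). \tag{11}
$$

By Lemma 1(a), there are a number $\omega\ge0$ and a polynomial $q$ with

$$
\|h-\omega q\|_\infty\le d^3,\qquad[q]=1,\qquad\deg q\le C_2L/\log L.
$$

Here $C_2$ depends on $C_1$ but not on $\theta$. Take $B$ and $F$ from Lemma 6(a) for this $q$. Both are admissible.

The functions $1$ and $f_0'^2$ are bounded and linearly independent. Hence there is a fixed $s>0$ such that, for every unit vector $(e_1,e_2)$,

$$
\mathrm{Leb}\{x\in I:|e_1f_0'(x)^2+e_2|\ge s\}\ge3s. \tag{12}
$$

The degrees of $B$ and $q$ are $o(L)$. Applying (4) and (5) to each of them gives

$$
|Bq|\ge d^{o(1)}\quad\text{outside a subset of $I$ of measure at most }2s. \tag{13}
$$

*Step 1: the variances.* Write $(\Delta_1,\Delta_2)=\Delta(e_1,e_2)$ for a unit vector $(e_1,e_2)$. Put

$$V=e_1F_x^2+e_2F_y^2,\qquad G=F^2V.$$

On the graphs of both $f_0$ and $f$ we have $F=\widetilde O(d)$. Thus $\mu_\theta(G)$ and $\mu_0(G)$ are $\widetilde O(d^2)$. The product rule shows that $\mathcal LG-2\Delta V^2$ is $F$ times an admissible polynomial. By (10) and (11),

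$$
\Delta\,\mu_0(V^2)=\widetilde O(H+d^2).
$$

On the graph of $f_0$, (10) gives $V=(Bq)^2(e_1f_0'^2+e_2)+\widetilde O(d^3)$. By (12) and (13), $|V|\ge d^{o(1)}$ for $x$ in a set of measure at least $s$. Therefore $\mu_0(V^2)\ge d^{o(1)}$, and

$$
\Delta=\widetilde O(H+d^2). \tag{14}
$$

*Step 2: the regression function.* Now take $G=BF$. We have $\mu_0(G)=\widetilde O(d^3)$ and $\mu_0(\mathcal LG)=\widetilde O(\Delta)$. Taylor expansion in $y$ and (10) give

$$
G\{x,f(x)\}=\omega\{B(x)q(x)\}^2+\widetilde O(d^2).
$$

By (13) and $P\ge\lambda\,\mathrm{Unif}(I)$, we have $\int(Bq)^2\,dP\ge d^{o(1)}$. So (11) and (14) yield $\omega=\widetilde O(H+d^2)$. Consequently

$$
d\le\omega+d^3+C\Delta\le d^{-o(1)}(H+d^2),
$$

which gives $H\ge d^{1+o(1)}$.

*Case $\alpha=1$.* Here $\mathcal L=0$ and $d=\|h\|_\infty$. Fix a small $\eta>0$ and take $F$ from Lemma 6(b). The constants $C$ below do not depend on $\eta$.

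By Lemma 1(a), $h$ is within $d^3$ of a polynomial of degree at most $CL$. By (6), $|h|\ge d^{1+C\sqrt\eta}$ on a set of measure at least $2\eta$. On a subset of measure at least $\eta$, we also have $|F_y\{x,f_0(x)\}|\ge e^{-\eta L}$. Taylor expansion gives

$$
F\{x,f(x)\}=F_y\{x,f_0(x)\}\,h(x)+O(d^{2-4\eta}).
$$

It follows that $\mu_\theta(F^2)\ge d^{2+C\sqrt\eta}$, whereas $\mu_0(F^2)\le d^6$. Lemma 3 bounds the difference by $e^{2\eta L+o(L)}H$. Hence $H\ge d^{2+C\sqrt\eta}$ for small $d$, and $\eta$ is arbitrary. ∎

We can now prove the theorem. On the set in Lemma 4, Lemma 5 gives $d\le(\log n)^{-1/5}$. If $d>0$, then $\|f\|_*\le(\log n)^2\le d^{-10}$, so Proposition 7 applies and gives

$$d^{1/(2\rho)+\varepsilon}\le n^{-1/2}(\log n)^5.$$

This implies $d\le n^{-\rho+\varepsilon}$ for large $n$. ∎

*Proof of the Corollary.* Given $\eta>0$, choose $\bar A$, $\lambda$ and $S$ so that, with prior probability at least $1-\eta$, we have $A\le\bar A$ and Assumption 2 holds. Let $\widehat\theta$ be a draw from the posterior of Theorem 1, with the law of $A$ conditioned on $A\le\bar A$. By Theorem 1 and dominated convergence, $d(\widehat\theta,\theta_0)\le n^{-\rho+\varepsilon/2}$ with probability at least $1-\eta-o(1)$.

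Let $\theta$ be a conditionally independent draw from the posterior in the Corollary. The pairs $(\widehat\theta,\theta)$ and $(\widehat\theta,\theta_0)$ have the same law. Apply the triangle inequality and let $\eta\to0$. ∎

## Appendix C. Proof of Theorem 2

*A direction that the conditional mean cannot detect.* Put $Th(w)=E\{h(X)\mid W=w\}$. For $m\ge1$, choose $q$ with $\deg q\le m$ and $[q]=1$ such that $qw_m$ is orthogonal in $L^2(P_0)$ to all polynomials of degree less than $m$. Let $h=qw_m/(C^mm^{\gamma m})$, with $C\ge2$ as in Lemma 2(a). Then $\|h\|_{\mathbb H}\le1$.

On $I$ we have $(\sin1)^{m+1}\le w_m\le1$. By (4), both $\|h\|_\infty$ and $\|h\|_{P_0}$ are therefore $m^{-\gamma m}e^{O(m)}$. By Jensen's inequality, the density of $W$ satisfies $p_W(w)\ge c\,\phi_{\delta_0}(w-EX)$. Applying (8), centered at $EX$, gives

$$
E\{Th(W)^2\}\le C\sum_{k\ge m}\frac{4^k\|h\|_\infty^2}{\delta_0^{2k}k!}\le C^mm^{-(2\gamma+1)m}.
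$$

Take the smallest $m$ for which the last expression is at most $1/(n\log n)$. Then $m\log m\sim(\log n)/(2\gamma+1)$. Since $\gamma/(2\gamma+1)=\rho_{\rm lin}$, we obtain

$$
\|h\|_{P_0},\ \|h\|_\infty=n^{-\rho_{\rm lin}+o(1)},\qquad\|h\|_\infty\to0,\qquad nE\{Th(W)^2\}\to0. \tag{15}
$$

Write $f_0=Z^\circ+\xi h$ as in (9).

*Part (a).* Let $e=h/\|h\|_{P_0}$, $b_i=\langle\ell_i,e\rangle_{P_0}$ and $|b|^2=\sum_{i=1}^nb_i^2$. Condition on $Z^\circ$, all the $(X_i,W_i)$, and the weights. Then $\langle\widehat f-f_0,e\rangle_{P_0}$ is normal with variance

$$
s^2=\sigma_0^2|b|^2+\Big\{\sum_ib_ih(X_i)-\|h\|_{P_0}\Big\}^2 .
$$

Put $\Gamma=|\sum_ib_ih(X_i)|/|b|$, with $\Gamma=0$ if $b=0$. The $X_i$ are independent given the $W_i$ and the weights, so

$$E\Gamma^2\le nE\{Th(W)^2\}+\|h\|_\infty^2\le C.$$

Also $\|h\|_{P_0}\le s+\Gamma|b|\le s(1+\Gamma/\sigma_0)$. For every $t>0$, it follows that

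$$
\Pr(\|\widehat f-f_0\|_{P_0}\le t\|h\|_{P_0})\le t\,E(1+\Gamma/\sigma_0)\le Ct .
$$

Together with (15), this proves (a).

*Part (b).* We first record a principle that is used again in Appendix D. Suppose that the joint law of $(Z^\circ,\xi,D_n)$ is within $o(1)$ in total variation of a law under which $\xi$ is standard normal and independent of $(Z^\circ,D_n)$. Then every estimator satisfies, uniformly in $t>0$,

$$
\Pr(\|\widehat f-f_0\|_{P_0}\le t\|h\|_{P_0})\le t+o(1). \tag{16}
$$

Indeed, the event in (16) confines $\xi$ to an interval of length $2t$ determined by $(Z^\circ,D_n)$.

We perturb the conditional density linearly, as in Fan and Truong (1993). Let $Y$ given $X=x$ have density

$$
\phi_{\sigma_0}\{y-Z^\circ(x)\}+\tfrac32\,\xi h(x)\,y\,\mathbf 1\{|y|\le1\},
$$

provided this is nonnegative for all $(x,y)$. Otherwise keep the normal law. The conditional mean is $f_0(x)$, and the total variation distance from $\mathrm N\{f_0(x),\sigma_0^2\}$ is at most $C|\xi|\|h\|_\infty$.

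On the event $|\xi|+\|Z^\circ\|_\infty\le M$, the density is nonnegative for large $n$. On that event, the chi-squared divergence of one observation from its law at $\xi=0$ is at most $C_ME\{Th(W)^2\}=o(1/n)$. The probability of the event tends to one as $M\to\infty$, uniformly in $n$. So (16) applies, and (15) proves (b).

*Part (c).* Compare the regression functions $h$ and $-h$. We have

$$
\phi_{\sigma_0}(y-h)-\phi_{\sigma_0}(y+h)=-2h\phi_{\sigma_0}'(y)+O\{|h|^3\phi_{\sigma_0}(y)e^{C|y|}\}.
$$

Both observed densities are at least $c\,p_W(w)\phi_{\sigma_0}(y)e^{-C|y|}$. Their chi-squared divergence is thus at most $CE\{Th(W)^2\}+C\|h\|_\infty^6$. This is $o(1/n)$ by (15), because $\rho_{\rm lin}=1/4$. Le Cam's two-point bound completes the proof. ∎

## Appendix D. Proof of Theorem 3

If $\alpha>1$, take $h=n^{-1/2-\varepsilon/2}h_1$ for a fixed unit vector $h_1\in\mathbb H$. Even with the $X_i$ revealed, the Kullback–Leibler divergence between the samples generated by $Z^\circ+\xi h$ and by $Z^\circ$ is $n\xi^2\|h\|_{P_0}^2/(2\sigma_0^2)$. Its mean tends to zero, so (16) gives the result.

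Let $\alpha=1$ and fix $0<\eta<\min(\varepsilon,1)$. Put $r_0=\tanh\{\pi/(4a)\}$ and choose $\kappa\in(r_0^\eta,1)$. Then choose $a'>a$ so close to $a$ that

$$\Omega=\{z:|\mathrm{Im}\,z|<a',\ |\zeta(z)|\le\kappa\}$$

is a compact subset of $|\mathrm{Im}\,z|<a$. On $I$ we have $|\zeta|\le r_0$.

The map $\mathcal Tc=\sum_kc_kv_k$ from $\ell^2$ to $L^2(P_0)$ is compact and injective. Let $s_1\ge s_2\ge\dots$ be its singular values. We first show that

$$
s_{m+1}\ge s_m^{1+o(1)}. \tag{17}
$$

For a unit vector $c$, each derivative of $\pi_c(z)=\sum_kc_kz^k$ is bounded on the interval $\zeta(I)$, uniformly in $c$. Moreover, $\|\mathcal Tc\|_{P_0}$ dominates a multiple of the $L^2(\zeta(I))$ norm of $\pi_c$. Sobolev interpolation therefore gives

$$\|\pi_c\|_{C^1(\zeta(I))}\le C_\iota\|\mathcal Tc\|_{P_0}^{1-\iota}\qquad\text{for every }\iota\in(0,1).$$

Consider unit vectors $c=(c_0,c')$ with $c'$ in the span of the first $m$ right singular vectors. These form the unit sphere of a space of dimension $m+1$. Since $\pi_c=c_0+z\pi_{c'}$ and $0\in\zeta(I)$,

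$$
s_m\le C(|c_0|+\|\mathcal Tc'\|_{P_0})\le C\|\pi_c\|_{C^1(\zeta(I))}\le C_\iota\|\mathcal Tc\|_{P_0}^{1-\iota}.
$$

The max–min characterization of $s_{m+1}$ now proves (17).

By (17), there is a singular value $s=n^{-1/4-\eta+o(1)}$. Let $c$ be a corresponding unit right singular vector, and put $h=\sum_kc_kv_k/C$. By Lemma 2(b), we can choose $C$ so that $\|h\|_{\mathbb H}\le1$. Then $\|h\|_{P_0}=s/C$ and

$$
|\langle h,v_k\rangle_{P_0}|\le C\min(s^2,sr_0^k)\le Cs^{2-\eta}r_0^{\eta k}.
$$

A function $u$ analytic near $\Omega$ has an expansion in the $v_k$, obtained by expanding $u/v_0$ in powers of $\zeta$. Its coefficients are at most $C\kappa^{-k}\sup_\Omega|u|$. Hence

$$
|\langle h,u\rangle_{P_0}|\le Cs^{2-\eta}\sup_\Omega|u|. \tag{18}
$$

Use (9), and work on the event $|\xi|+\sup_\Omega|Z^\circ|\le M$. Its probability tends to one as $M\to\infty$, uniformly in $n$. Let $g^\xi$ be the observed density under $Z^\circ+\xi h$, and expand it to first order in $\xi$. The linear term is bounded by (18), with $u(x)=\phi_{\delta_0}(w-x)\phi'_{\sigma_0}\{y-Z^\circ(x)\}$. The remainder is bounded using $\|h\|_{P_0}^2\le Cs^2$. We obtain

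$$
|g^\xi-g^0|\le Cs^{2-\eta}\phi_{\delta_0}(w)\phi_{\sigma_0}(y)e^{C(|w|+|y|)},\qquad g^0\ge c\,\phi_{\delta_0}(w)\phi_{\sigma_0}(y)e^{-C(|w|+|y|)},
$$

with constants depending on $M$. The chi-squared divergence is therefore $O(s^{4-2\eta})=o(1/n)$. Since $\eta<\varepsilon$, (16) completes the proof. ∎

## Appendix E. Proof of Auxiliary Results

### E.1 Proof of Lemma 1

The spectral representation extends $Z$ analytically to any open strip on which $\int e^{2|s||\mathrm{Im}\,z|}\varsigma(s)\,ds<\infty$. This gives the whole plane if $\alpha>1$, and the strip $|\mathrm{Im}\,z|<a$ if $\alpha=1$.

If $\alpha=1$, let $\|\cdot\|_*$ be the supremum norm over a filled ellipse with foci $\pm1$ that lies inside this strip. Part (a) is then Bernstein's approximation theorem.

If $\alpha>1$, the $k$th Taylor coefficient of $Z$ at zero has variance

$$k!^{-2}\int s^{2k}\varsigma(s)\,ds\le CC_0^{2k}k^{-2\gamma k}$$

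for some $C_0\ge1$. For $f=\sum_ka_kx^k$, put $\|f\|_*=\sum_k|a_k|k^{\gamma k}(2C_0)^{-k}$. Then $E\|Z\|_*<\infty$. Taylor truncation gives (a). The bound $\sup_k(2C_0)^k(K/k)^{\gamma k}\le e^{CK}$ gives (b).

In both cases $\|Z(A\,\cdot)\|_*\le\|Z\|_*$, so Fernique's theorem gives the tail bound. ∎

### E.2 Proof of Lemma 2

(a) The Fourier transform of $qw_m$ is supported on $|s|\le2m^{1/\alpha}$, where $\varsigma\ge e^{-Cm}$. For $k\le m$, we have $|x^kw_m(x)|\le m^{\gamma k}\min(1,m^\gamma/|x|)$. Thus $\|qw_m\|_{L^2(\mathbb R)}\le2m^{\gamma(m+1/2)}[q]$, and Plancherel's identity gives the claim.

(b) The function $\zeta$ maps the strip $|\mathrm{Im}\,z|<a'$ conformally onto the unit disc, and $|\zeta'|$ is a constant multiple of $|v_0|^2$. Hence the $v_k$ are orthogonal, with equal norms, in $L^2$ of the two boundary lines. For a finite combination $h$ of the $v_k$, the squared norm on these lines equals $\pi^{-1}\int|\widehat h(s)|^2\cosh(2a's)\,ds$. Since $1/\varsigma(s)\le C\cosh(2a's)$, the claim holds for finite sums. It follows in general by completion. ∎

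### E.3 Proof of Lemma 3

We use the unbiased Hermite estimator of a moment, as in Wu and Yang (2020). Put

$$G^*=\exp\{-(\delta^2\partial_x^2+\sigma^2\partial_y^2)/2\}\,G.$$

Then $E_\theta G^*(W,Y)=\mu_\theta(G)$ and $E_{\theta_0}G^*(W,Y)=\mu_0(e^{\mathcal L}G)$.

The exponential series terminate at order $k/2$, and a second derivative multiplies $[\cdot]$ by at most $k^2$. This gives the second assertion of the lemma, and also $[G^*]\le(Ck)^k[G]$. Under either parameter, the $L^2$ norm of $(1+|W|+|Y|)^k$ is at most $(CM\sqrt k)^k$. The first assertion follows from

$$
|E_\theta G^*-E_{\theta_0}G^*|\le H\,(2E_\theta G^{*2}+2E_{\theta_0}G^{*2})^{1/2}. \qquad∎
$$

### E.4 Proof of Lemma 4

We follow the moment-matching method of Ghosal and van der Vaart (2001). Their Theorem 2.1, together with Lemma 8.1 of Ghosal et al. (2000), gives the following criterion. Let $\tilde\epsilon_n\le\bar\epsilon_n\to0$ and $n\tilde\epsilon_n^2\to\infty$. Suppose that:

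1. the prior gives mass at least $e^{-Cn\tilde\epsilon_n^2}$ to parameters for which the first two moments of $\log(g_{\theta_0}/g_\theta)$ under $\theta_0$ are at most $\tilde\epsilon_n^2$;
2. a sieve has a complement of prior mass at most $e^{-(C+4)n\tilde\epsilon_n^2}$;
3. the Hellinger entropy of the sieve at radius $\bar\epsilon_n$ is $O(n\bar\epsilon_n^2)$.

Then the posterior concentrates on the sieve and on a Hellinger ball of radius $O(\bar\epsilon_n)$.

We take $n\tilde\epsilon_n^2=(\log n)^3$, $n\bar\epsilon_n^2=(\log n)^9$ and the sieve $\{\|f\|_*\le(\log n)^2\}$. Condition 2 follows from Lemma 1.

*Entropy.* Each $g_\theta$ is a bivariate normal location mixture. In $L^1$, it is Lipschitz in $(\delta,\sigma)\in S$ and in the mixing measure, for the Wasserstein distance $W_1$. Suppose that two mixing measures on $[-M,M]^2$ share all moments of degree at most $k$. By (8), the squared $L^1$ distance between their mixtures is at most $4\sum_{j>k}(CM^2)^j/j!$. This is at most $n^{-10}$ when $k=\lceil C(M^2+\log n)\rceil$.

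By Carathéodory's theorem, these moments can be matched using at most $(k+1)^2$ atoms from the original support. On the sieve, $M=O\{(\log n)^2\}$. Discretizing the atoms, the weights and $(\delta,\sigma)$ gives entropy $O\{(\log n)^9\}$ at $L^1$ radius $n^{-4}$. This proves condition 3.

*Prior mass of the function.* By Lemma 1(a), the set $\{\|f\|_*\le\log n\}$ can be partitioned into at most $e^{C(\log n)^2}$ cells of uniform diameter at most $n^{-5}$. The cells of prior mass below $n^{-2}e^{-C(\log n)^2}$ have total mass at most $n^{-2}$. By Lemma 1 and the Borel–Cantelli lemma, almost every $f_0$ therefore satisfies

$$\Pi(\|f-f_0\|_\infty\le n^{-5})\ge e^{-C'(\log n)^2}\quad\text{for all large }n.$$

*Prior mass of the design.* Let $Q_0=\{P_0-\lambda\,\mathrm{Unif}(I)\}/(1-\lambda)$. Match the moments of $(X,f_0(X))$ under $Q_0$, as above, by a measure $Q_1$ with $k'=O\{(\log n)^2\}$ atoms. In the stick-breaking representation of $Q$, require the first $k'$ locations and fractions to be within $n^{-6}$ of those of $Q_1$. This event has probability at least $n^{-Ck'}$, and on it $W_1(Q,Q_1)\le n^{-5}$ for large $n$.

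Consequently, with prior probability at least $e^{-C(\log n)^3}$, we have $\|g_\theta-g_{\theta_0}\|_1\le Cn^{-5}$ and $\|f\|_\infty\le C$. For these parameters, $\Lambda=\log(g_{\theta_0}/g_\theta)$ satisfies

$$|\Lambda|\le C(1+w^2+y^2),\qquad \Pr{}_{\theta_0}(|\Lambda|>1/n)\le Cn^{-4}.$$

The Cauchy–Schwarz inequality gives $E_{\theta_0}\Lambda^2\le Cn^{-2}$, and hence $E_{\theta_0}\Lambda\le C/n$. This proves condition 1. ∎

### E.5 Proof of Lemma 5

By Lemma 1(a), $f$ and $f_0$ are within $1/\log n$ of polynomials $\bar f$ and $\bar f_0$ of degree at most $m=\lceil C\log\log n\rceil$. Lemma 3 with $G=y^2$ gives $\int f^2\,dP\le C$. By (4), both $\|f\|_\infty$ and $\|f_0\|_\infty$ are then at most $M=Cm$.

Let $t=\frac12(\log n)^{1/2}$, and let $\bar\Phi$ be the standard normal tail function. Then

$$
\Pr{}_\theta(Y>\sigma t-M)\ge\bar\Phi(t),\qquad\Pr{}_{\theta_0}\{Y>\sigma_0(t+1)+M\}\le\bar\Phi(t+1).
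$$

The difference $\bar\Phi(t)-\bar\Phi(t+1)=n^{-1/8+o(1)}$ exceeds the total variation distance, which is at most $H$. Hence $\sigma t-M<\sigma_0(t+1)+M$. Exchanging the two parameters, and repeating the argument for $W$, gives

$$
|\delta-\delta_0|+|\sigma-\sigma_0|\le Cm(\log n)^{-1/2}.
$$

Now take $G=\{y-\bar f_0(x)\}^2$. By Markov's inequality in (4), $|\mathcal L^jG|\le C(Cm^4\Delta)^j$ on the rectangle $x\in I$, $|y|\le1+\|f_0\|_\infty$. Lemma 3 therefore gives

$$
\int(f-\bar f_0)^2\,dP\le(\log n)^{-2}+Cm^4\Delta+n^{-1/4+o(1)}\le Cm^5(\log n)^{-1/2}.
$$

Applying (4) to $\bar f-\bar f_0$ gives $\|f-f_0\|_\infty\le Cm^{7/2}(\log n)^{-1/4}$, which proves the lemma. ∎

### E.6 Proof of Lemma 6

Conditionally on $A$, the process $Z(A\,\cdot)$ again satisfies Assumption 1. It therefore suffices to treat $f_0=Z$.

*Step 1: a determinant identity.* Let $K\ge1$, $J\ge3$ and $N=KJ$. Let $\mathcal V$ be the span of the monomials

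$$x^iy^j,\qquad 0\le i<2K,\quad j\ge0,\quad i+Kj<N.$$

Its dimension is $2N-K$. Fix a real power series $\psi(z)=z+O(z^2)$. For a real power series $u$, let $\mathsf M_u$ be the square matrix, in monomial bases, of the map

$$
\mathcal V\ni\Psi\longmapsto\big(\Psi(\psi,u)\bmod z^N,\ \ \Psi_y(\psi,u)\bmod z^{N-K}\big).
$$

**Proposition 8.** *Let $v(z)=bz^K+O(z^{K+1})$ with $b\ne0$, and put $k=K(J-1)(J-2)$. For every power series $u^\circ$, the determinant of $\mathsf M_{u^\circ+\xi v}$ is a polynomial in $\xi$ of degree $k$, with leading coefficient $\pm b^k$.*

*Proof.* Multiply the last $N-K$ rows by $\xi$, and divide the column of $x^iy^j$ by $\xi^j$. The resulting matrix tends to $\mathsf M_v$ as $\xi\to\infty$. The sum of $j$ over all columns is $K(J-1)^2$, and $K(J-1)^2-(N-K)=k$. Hence

$$\xi^{-k}\det\mathsf M_{u^\circ+\xi v}\to\det\mathsf M_v.$$

To compute the limit, give the column of $x^iy^j$ the weight $i+Kj$. Give the row of $z^l$ the weight $l$ in the first block and $l+K$ in the second. An entry of $\mathsf M_v$ vanishes when its row weight is less than its column weight. So $\mathsf M_v$ is block triangular after sorting by weight.

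Each weight below $K$ contributes the diagonal entry $1$. Every other weight has the form $i+Kj$ with $0\le i<K$ and $1\le j<J$. It has the two columns $x^iy^j$ and $x^{i+K}y^{j-1}$, and its diagonal block is

$$
\begin{pmatrix}b^j&b^{j-1}\\ jb^{j-1}&(j-1)b^{j-2}\end{pmatrix}.
$$

This block has determinant $-b^{2j-2}$. The product over $i$ and $j$ is $\pm b^k$. ∎

*Step 2: solving for the equation.* Suppose that $u=u^\circ+\xi v$, with $\xi$ standard normal and independent of $u^\circ$. By (7) and Proposition 8, with probability at least $1-CL^{-2}$,

$$
|\det\mathsf M_u|\ge\{\min(1,|b|)L^{-2}\}^{NJ}. \tag{19}
$$

Below we choose one such matrix for each integer $L$, and it is a function of $Z$ alone. By the Borel–Cantelli lemma, (19) holds almost surely for all large $L$.

Suppose also that $\psi$ and $u$ are analytic on the closed unit disc, and bounded there by $M_1\ge1$ and $M_2\ge1$ respectively. Define $t$ by

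$$
e^t=2NJ\,M_1^{2K}\{M_2L^2/\min(1,|b|)\}^J. \tag{20}
$$

Cauchy's estimates give $\|\mathsf M_u\|\le e^t$, and (19) gives $|\det\mathsf M_u|\ge e^{-Nt}$. The determinant is, up to sign, the product of fewer than $2N$ singular values. Hence, for any $\tau>0$, at most $\nu=\lceil3Nt/\tau\rceil$ singular values are below $e^{-\tau}$.

Let $\tilde q$ be any nonzero polynomial with $\nu+\deg\tilde q<N-K$. Require the vector $(0,\tilde B\tilde q)$ to be orthogonal to the left singular vectors belonging to these small singular values. This imposes at most $\nu$ linear conditions on $\tilde B$, so there is a nonzero solution of degree at most $\nu$. Its preimage $\Psi\in\mathcal V$ satisfies

$$
\mathsf M_u\Psi=(0,\tilde B\tilde q),\qquad[\Psi]\le2Ne^\tau[\tilde B\tilde q]. \tag{21}
$$

Both $\Psi(\psi,u)$ and $\Psi_y(\psi,u)-\tilde B\tilde q$ vanish at zero to order at least $N-K$. By the Schwarz lemma,

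$$
|\Psi(\psi,u)|+|\Psi_y(\psi,u)-\tilde B\tilde q|\le CNe^{t+\tau}[\tilde B\tilde q]\,|z|^{N-K},\qquad|z|\le1. \tag{22}
$$

The event (19) does not involve $\tilde q$, so these conclusions hold simultaneously for all $\tilde q$.

*Step 3: proof of part (a).* Put $l=\log L$ and

$$
K=\lceil\exp(l^{3/4})\rceil,\qquad R=K^\gamma,\qquad J=\Big\lceil\frac{2L}{K\log R}\Big\rceil,\qquad\tau=Nl^{1/2}.
$$

Then $N\sim2L/\log R$, which is of order $Ll^{-3/4}$. Take $\psi(z)=z$ and $u(z)=Z(Rz)$.

Apply (9) with $h(x)=x^Kw_K(x)/(C^KK^{\gamma K})$, as Lemma 2(a) permits. The series $v(z)=h(Rz)$ has leading term $C^{-K}z^K$. By Lemma 1(b), we may take $M_2=e^{CK}\max(1,\|Z\|_*)$. Since $\log L=o(K)$, (20) gives $t=O(N)$ almost surely. Therefore

$$
t+\tau=O(Ll^{-1/4}),\qquad\nu=O(Ll^{-5/4}).
$$

Given $q$, apply Step 2 to $\tilde q(z)=q(Rz)$. This is allowed because $\nu+\deg q=o(N)$. Write $\tilde B(z)=B(Rz)$, normalized so that $[B]=1$. Then

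$$[\tilde B\tilde q]\le R^{\nu+\deg q}=\exp\{O(Ll^{-1/4})\}.$$

Put $F(x,y)=\Psi(x/R,y)$. Its degree is at most $2K+J=O(Ll^{-5/4})$, and (21) gives $[F]\le\exp\{O(Ll^{-1/4})\}$. For complex $x$ with $|x|\le2$, (22) gives

$$
|F\{x,Z(x)\}|+|F_y\{x,Z(x)\}-B(x)q(x)|\le e^{o(L)}(2/R)^{N-K}=e^{-2L+o(L)}.
$$

Cauchy's estimate gives the same bound on $I$ for the derivative of $F\{x,Z(x)\}$, which is $F_x+Z'F_y$. This proves (a), with $\eta_L=O(l^{-1/4})$.

*Step 4: proof of part (b).* Put $r_0=\tanh\{\pi/(4a)\}$ and $r_1=(1+r_0)/2$. Fix a small rational $\vartheta>0$. Choose $\kappa\in(r_0/r_1,1)$ and $a'>a$ such that $\kappa a/a'\ge e^{-\vartheta^2/2}$. The map

$$\chi(z)=(4a/\pi)\,\mathrm{artanh}(\kappa z)$$

sends the closed unit disc into the strip $|\mathrm{Im}\,x|<a$. Moreover $I\subset\chi([-r_1,r_1])$, and $\chi'$ is bounded on $[-r_1,r_1]$ by a constant independent of $\vartheta$. Take

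$$
\psi=\chi/\chi'(0),\qquad u=Z\circ\chi,\qquad K=J=\big\lceil\{2L/\log(1/r_1)\}^{1/2}\big\rceil,\qquad\tau=\vartheta N .
$$

Apply (9) with $h=v_K/C$, as Lemma 2(b) permits. The series $v=h\circ\chi$ has leading coefficient $b=(\kappa a/a')^K/C$. The bounds $M_1,M_2$ are almost surely finite and do not depend on $L$. By (20), for large $L$,

$$t\le\vartheta^2N/2+O(\sqrt N\log L)\le\vartheta^2N,\qquad\text{so that}\qquad\nu\le4\vartheta N.$$

Apply Step 2 with $\tilde q=1$, normalize so that $[\tilde B]=1$, and put $F(x,y)=\Psi\{x/\chi'(0),y\}$. Then $\deg F=O(\sqrt L)$ and $[F]\le e^{2\vartheta N}$. For $|z|\le r_1$, the right side of (22) is at most $e^{3\vartheta N}r_1^{N}$. This is at most $e^{-3L/2}$ when $\vartheta$ is small.

By (4) and (5), $|\tilde B|\ge(cs)^{4\vartheta N}$ outside a subset of $[-1,1]$ of measure at most $s$. Hence

$$|F_y\{x,Z(x)\}|\ge(cs)^{4\vartheta N}-e^{-3L/2}$$

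outside a subset of $I$ of measure at most $Cs$. The constants $c,C$ here and the bound on $N/L$ do not depend on $\vartheta$. Given $\eta$, choose first $s$ and then $\vartheta$ sufficiently small. This proves (b). ∎
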